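# Optical Kerr spatiotemporal dark X waves and webs of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the (2+1)D nonlinear Schrödinger equation (NLSE) for a self-focusing Kerr medium with normal dispersion has exact dark X waves of any depth below that of the black soliton. More generally, any number of dark lines of prescribed depths, one of which may be black, can cross at small angles to form an exact non-diffractive and non-dispersive web. The intensity is controlled on the whole space-time plane and at every propagation distance. Deep X waves contain a pair of spatiotemporal vortices. The construction replaces the shallow-wave Kadomtsev–Petviashvili (KP) approximation by an exact mapping onto a (1+1)D Klein–Gordon equation.

## 1. INTRODUCTION

Wave packets that resist both diffraction and dispersion can carry a structured optical field far into a medium. When the dispersion is normal, such packets are typically X-shaped. Two kinds have been studied in nonlinear optics. Bright X waves continue the conical modes of linear propagation [3]. Dark X waves consist of crossing dips in a continuous wave (CW). They were proposed by Baronio et al. [2], and were reviewed together with dark lines and lumps by Wabnitz, Kodama and Baronio [1]. In those works KP solitons are mapped into approximate NLSE solutions, which are tested numerically over finite distances. The dips must be shallow.

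Rigorous results mostly concern the elliptic NLSE. There the KP-I limit is justified [4], and finite-energy travelling waves exist at every subsonic speed [5]. The hyperbolic NLSE has no localized travelling waves [6]. Its known special solutions include hyperbolically radial and plane waves [7,8] (see the survey [9]). The closest finite-depth studies treat supersonic flows of the elliptic NLSE. A formal hypersonic limit reduces these flows to the integrable 1D NLSE [10], and predicts nearly elastic crossings of oblique solitons [11]. We know of no existence proof for dark X waves outside the shallow regime.

Here we give such a proof, for any number of lines. We borrow the small-angle scaling of [10,11]. The main task is to follow the lines over their infinite length, where the formal limit gives no information. For this we use the energy and localized-momentum scheme for soliton chains [12,13]. Its monotonicity argument does not apply directly, because our equation has a second branch of radiation that can remain between the solitons. We prove a substitute in Section 5.

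## 2. Optical NLSE–Klein–Gordon mapping

We consider the hyperbolic NLSE of [1],

$$iu_z+\frac{\alpha}{2}u_{tt}+\frac{\beta}{2}u_{yy}+\gamma|u|^2u=0,\qquad \alpha<0,\quad \beta,\gamma>0. \tag{1}$$

For a CW intensity $\rho_0$ and a parameter $\delta>0$, put

$$u=\sqrt{\rho_0}\,e^{i\gamma\rho_0z}\,\overline{U(x,s)},\qquad x=\sqrt{\frac{\gamma\rho_0}{|\alpha|}}\,t,\qquad s=\gamma\rho_0z-\delta\sqrt{\frac{\gamma\rho_0}{\beta}}\,y. \tag{2}$$

Then (1) is exactly equivalent to

$$iU_s+\tfrac12U_{xx}-\tfrac{\epsilon}{2}U_{ss}=\eta U,\qquad \eta=|U|^2-1,\quad \epsilon=\delta^2. \tag{3}$$

Every solution of (3) thus gives an intensity pattern that moves rigidly along $y$, for all $z$.

Equation (3) is a semilinear wave equation with time $s$ and signal speed $1/\delta$. We always take smooth data $(U,U_s)$ at $s=0$ that equal constants $(e^{i\theta_\pm},0)$ near $x=\pm\infty$. Define

$$e=\tfrac12\left(|U_x|^2+\epsilon|U_s|^2+\eta^2\right),\qquad \rho=\tfrac{\epsilon}{2}e,\qquad J=-\tfrac{\epsilon}{2}\operatorname{Re}(U_x\bar U_s).$$

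Multiplying (3) by $\bar U_s$ gives $\rho_s+J_x=0$. The energy $\mathcal E=\int e\,dx$ is therefore conserved, and it bounds $\sup|U|$. Hence the solution is global and smooth, and it remains constant for large $|x|$. The function $M=\int_x^\infty\rho\,dx'$ satisfies

$$M_x=-\rho,\qquad M_s=J,\qquad |J|\le\rho/\delta. \tag{4}$$

Where $U\ne0$, let $\theta=\arg U$ and define the momentum to the right of $x$ by

$$Q=\int_x^\infty\left[\operatorname{Im}(\bar UU_x)+2J\right]dx'+\theta-\theta_+\pmod{2\pi}.$$

Multiplying (3) by $\bar U_x$ gives $Q_x=-p$ and $Q_s=T$, where

$$p=\eta\theta_x+2J,\qquad T=|U_x|^2+\mathcal L,\qquad \mathcal L=\tfrac12\left(\epsilon|U_s|^2-|U_x|^2-\eta^2\right)-\eta\theta_s. \tag{5}$$

## 3. Normal dispersion and self-focusing regime: deep lines, X waves and webs

At $\delta=0$, Eq. (3) is the defocusing 1D NLSE. Its dark solitons are $\phi_\nu(x-\nu s)$, with

$$\phi_\nu(x)=\kappa\tanh\kappa x+i\nu,\qquad \kappa=\sqrt{1-\nu^2},\quad |\nu|<1.$$

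Their depth is $\kappa^2$. Their energy and momentum are

$$E(\nu)=\tfrac43\kappa^3,\qquad P(\nu)=2(\arccos\nu-\nu\kappa),$$

so that $P'=-4\kappa$ and $dE/dP=\nu$.

For any $-1<\nu_1<\dots<\nu_N<1$, the same equation has smooth dark $N$-solitons $U^0$ [14]. They tend exponentially to unimodular constants as $x\to\pm\infty$, and have energy $\mathcal E_0=\sum_jE(\nu_j)$. For suitable shifts $q_j^\pm$, the function $U^0(x+\nu_js+q_j^\pm,s)$ converges locally uniformly, as $s\to\pm\infty$, to $\phi_{\nu_j}(x)$ times a constant phase.

**Theorem 1.** *Let $U^0$ be a dark $N$-soliton, $N\ge2$, and let $\mu>0$. For every sufficiently large $L$ there is $\delta_0>0$ with the following property. Suppose that $0<\delta\le\delta_0$ and*

$$\|U(\cdot,0)-U^0(\cdot,0)\|_{H^1}+\delta\|U_s(\cdot,0)\|_{L^2}\le\delta_0. \tag{6}$$

*Then the solution of (3) satisfies:*

*(i) $|U-U^0|\le\mu$ for all $x$ and all $|s|\le L$.*

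*(ii) There are Lipschitz functions $x_j(s)$ on $|s|\ge L$, with $x_j(\pm L)=\pm\nu_jL+q_j^\pm$ and $|x_j'-\nu_j|\le\mu$, such that for all $x$ and all $|s|\ge L$*

$$\Big|\,|U|^2-1+\sum_{j=1}^N\kappa_j^2\operatorname{sech}^2\kappa_j\big(x-x_j(s)\big)\Big|\le\mu. \tag{7}$$

Data obeying (6) are obtained by cutting off the tails of $U^0(\cdot,0)$ and taking $U_s=0$. Through (2), the theorem gives smooth, bounded, exact solutions of (1) with $2N$ infinite dark arms. The depths $\kappa_j^2$ are fixed before $\delta$ is chosen, so they need not be small. A black line, $\nu_j=0$, is allowed.

For a symmetric X wave, take $0<\nu<1$ and the two-soliton with velocities $\pm\nu$,

$$U^0=1-\frac{2\kappa\left[\kappa\cosh(2\nu\kappa s)-i\nu\sinh(2\nu\kappa s)\right]}{\nu\cosh(2\kappa x)+\cosh(2\nu\kappa s)}. \tag{8}$$

**Corollary 2.** *For every $\kappa^2\in(0,1)$, Eq. (1) has exact X waves whose four arms have relative depth $\kappa^2$, to any prescribed uniform accuracy. If $\kappa^2>3/4$, they can be chosen to contain phase singularities of charges $+1$ and $-1$.*

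*Proof.* Apply Theorem 1 to (8). If $\nu<1/2$, then $U^0$ vanishes at the two points with $s=0$ and $\cosh2\kappa x=(1-2\nu^2)/\nu$. There $U^0_x$ is real and nonzero, with opposite signs at the two points, while $\operatorname{Im}U^0_s>0$. The winding numbers around these points are therefore $\pm1$. By (i), they persist for small $\mu$. ∎

Such vortices lie outside the KP mapping, in which the intensity stays close to $\rho_0$. The next three sections prove Theorem 1.

## 4. Small-angle limit and chains of dark solitons

The first lemma is a standard nonrelativistic limit (compare [15]).

**Lemma 3.** *Let $U_n$ solve (3), with $\delta_n\to0$ and bounded energies. Let $V$ be a dark soliton or $N$-soliton of the 1D NLSE. If $U_n(\cdot,0)\to V(\cdot,0)$ locally uniformly, then $U_n\to V$ locally uniformly in $(x,s)$. If $V=U^0$ and the left side of (6) tends to zero, the convergence is uniform in $x$ on bounded $s$-intervals.*

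*Proof.* The function $U_n+\frac{i\epsilon}{2}\partial_sU_n$ differs from $U_n$ by $O(\delta_n)$ in $L^2$. Its $s$-derivative is bounded in $H^{-1}$. Thus

$$\|U_n(s)-U_n(s')\|_{H^{-1}}\le C(|s-s'|+\delta_n).$$

Since $\partial_xU_n$ is bounded in $L^2$, interpolation gives local uniform compactness. It also bounds $U_n(s)-U_n(0)$ in $L^2$ on bounded intervals.

Every limit is a bounded solution of the 1D NLSE that differs from $V$ by a function locally bounded in $s$ with values in $L^2$. It equals $V$ by the Duhamel formula and Gronwall's lemma.

In the last case the energies tend to $\mathcal E_0$. Weak convergence and convergence of the energies give $\partial_xU_n\to U^0_x$ in $L^2$, uniformly on bounded intervals. As $U_n-U^0$ is bounded in $L^2$, it tends to zero in $L^\infty$. ∎

Next we need the variational characterization of dark solitons [16,17], in a form that covers grey and black solitons together.

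**Lemma 4.** *Let $f_n\in H^1(I_n)$, where the $I_n$ are compact intervals and $|f_n|\to1$ at both ends. Suppose that $|\nu|<1$ and*

$$P_n:=\int_{I_n}\operatorname{Im}(\bar f_nf_n')\,dx-[\arg f_n]_{\partial I_n}\to P(\nu)\pmod{2\pi}.$$

*Then $E_n:=\frac12\int_{I_n}\big(|f_n'|^2+(|f_n|^2-1)^2\big)dx$ satisfies $\liminf E_n\ge E(\nu)$. If $E_n\to E(\nu)$, then after translations and phase rotations a subsequence converges locally uniformly on $\mathbb R$ to $\phi_\nu$.*

*Proof.* By conjugation we may assume $\nu\ge0$. Extend $f_n$ to $\mathbb R$, keeping its phase fixed and bringing its modulus to 1. This costs $o(1)$ in energy and leaves $P_n$ unchanged. Translate so that $r_n=\min|f_n|=|f_n(0)|$.

If $r_n>0$, write $f_n=re^{i\theta}$. Then $P_n^*=\int\eta\theta'\,dx$ equals $P_n$ modulo $2\pi$, so $|P_n^*|\ge P(\nu)-o(1)$. Take $q=\pm r_n$ with the sign of $P_n^*$. We have

$$\tfrac12(|f_n'|^2+\eta^2)-q\eta\theta'=\tfrac12r'^2+\tfrac12\eta^2\Big(1-\frac{q^2}{r^2}\Big)+\tfrac12\Big(r\theta'-\frac{q\eta}{r}\Big)^2. \tag{9}$$

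The integral of the first two terms on the right is at least

$$2\int_{r_n}^1(1-r^2)\sqrt{1-r_n^2/r^2}\,dr=E(r_n)-r_nP(r_n).$$

Consequently

$$E_n\ge E(r_n)+r_n\big(P(\nu)-P(r_n)\big)-o(1).$$

This also holds when $r_n=0$, since the energy density is at least $|r'\eta|$. As a function of $r_n$, the right side has derivative $P(\nu)-P(r_n)$. Its unique minimum is $E(\nu)$, attained at $r_n=\nu$. This proves the inequality.

If $E_n\to E(\nu)$, then $r_n\to\nu$. Let $V$ be a local limit, so that its energy is at most $E(\nu)$.

For $\nu>0$ we have $|P_n^*|\to P(\nu)<\pi$, hence $P_n^*\to P(\nu)$. Equality in (9) makes $|V|$ monotone on each half-line, with $|r'|=|\eta|\sqrt{1-\nu^2/r^2}$ and $\theta'=\nu\eta/r^2$. So $V$ is $\phi_\nu$ up to a phase, possibly with a plateau $r=\nu$ inserted. A plateau would add energy and is excluded.

For $\nu=0$, equality gives $V=e^{i\vartheta_\pm}\tanh x$ on $\pm x>0$. No energy is lost in the limit, so $P_n\to\pi+\vartheta_--\vartheta_+$. Hence $\vartheta_+=\vartheta_-$ modulo $2\pi$. ∎

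We call $U(\cdot,s)$ a *$\mu$-chain* with centres $x_1<\dots<x_N$ if $x_{j+1}-x_j\ge3/\mu$ and, for some phases $\vartheta_j$,

$$|U(x_j+x,s)-e^{i\vartheta_j}\phi_{\nu_j}(x)|\le\mu\quad\text{for }|x|\le1/\mu.$$

Its $j$th gap is the interval between $x_j+1/\mu$ and $x_{j+1}-1/\mu$, where $x_0=-\infty$ and $x_{N+1}=\infty$. Put

$$\Delta_j=Q-\sum_{k>j}P(\nu_k),$$

taking the representative nearest to zero.

**Lemma 5.** *Consider $\mu$-chains with $\delta\le\mu$ and $\mathcal E\le\mathcal E_0+\mu$. As $\mu\to0$, the left side of (7) tends to zero uniformly, and so do $\eta$ and $\Delta_j$ on the $j$th gap. In particular, the centres are determined up to $o(1)$.*

*Proof.* By lower semicontinuity, each window $|x-x_j|\le r$ carries in the limit at least the energy of $\phi_{\nu_j}$ on $[-r,r]$. These energies add up to $\mathcal E_0$ as $r\to\infty$. The convergence in each window is therefore strong in $H^1$, and the energy outside the windows is small for large $r$. In that outer region $\eta$ is small and $|p|\le Ce$, so $Q$ is almost constant. Across the $j$th window, $Q$ drops by $P(\nu_j)$ up to a small error. ∎

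## 5. Momentum transfer between neighbouring arms

Let

$$w=\tfrac1{40}\min_j(\nu_{j+1}-\nu_j),\qquad \nu_*=\max_j|\nu_j|.$$

Fix $1\le j<N$, and put $c=(\nu_j+\nu_{j+1})/2$ and $\Delta=\Delta_j$. The *channel* between the two arms is the region $|x-cs|\le4ws$. Throughout this section $\mathcal E\le\mathcal E_0+1$, and constants $C$ are independent of $\delta$, $s$, $L$ and $S$.

**Proposition 6.** *Let $\eta_1$ and $\delta$ be sufficiently small, $L$ sufficiently large, and $S\ge L$. Suppose that $|\eta|,|\Delta|\le\eta_1$ in the channel for $L/2\le s\le S$. Let $\Delta_*$ be the supremum of $|\Delta|$ in the channel for $L/2\le s\le L$. Then at some point of the channel with $s=S$,*

$$\Delta-S^{3/8}\eta^2\ge-\Delta_*-C(\epsilon+L^{-1/24}). \tag{10}$$

The proof has two parts. We first bound the momentum flux from below, up to a quartic term due to the fast radiation branch. We then choose the point where momentum is measured so that this term can be absorbed. The use of a maximum as a monotone quantity is reminiscent of Graf's construction in many-body scattering [18].

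### 5.1 Fluxes, averages and filters

For a parameter $a$ with $|a-c|\le w$, put

$$b=\frac{\epsilon a}{2},\qquad X=\partial_x+b\,\partial_s,\qquad \tilde\epsilon=\epsilon-b^2.$$

Define $v=v(a)$ by

$$(v\epsilon-b)(2+\tilde\epsilon)=v\tilde\epsilon. \tag{11}$$

Then $v(a)=a+O(\epsilon)$ in $C^2$, and $|v|\le\nu_*$.

Set $\mathcal P=p-a\rho$ and $\mathcal F=T-aJ-v\mathcal P$. By (4) and (5),

$$(\Delta-aM)_x=-\mathcal P,\qquad (\Delta-aM)_s=\mathcal F+v\mathcal P. \tag{12}$$

Using $e=\epsilon|U_s|^2-\eta\theta_s-\mathcal L$, we find

$$\mathcal P=\mathcal P_0+b\mathcal L,\qquad \mathcal P_0=\eta X\theta-\epsilon\operatorname{Re}(XU\,\bar U_s), \tag{13}$$

$$\mathcal F=|XU|^2+\operatorname{Re}(\overline{XU}\,\mathcal W)+(1-vb)\mathcal L,\qquad \mathcal W=(v\epsilon-b)U_s-\frac{iv\eta U}{|U|^2}. \tag{14}$$

**Averages.** Let

$$\ell=s^{3/4},\qquad \lambda=\delta s^{2/3},\qquad \mathcal N=s^{-25/24}.$$

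Take $k(\xi)\propto(1+\xi^2)^{-2}$ and $h$ supported in $[0,1]$, both of integral one. Take $0\le\chi\le1$ supported in $[-3,3]$ and equal to 1 on $[-2,2]$. We choose $h$ and $\chi$ to be squares of smooth functions. For $L\le s\le S$ and $|x-cs|\le ws$, define

$$\langle f\rangle_x=\iint f(x+\ell\xi,\,s-\lambda\tau)\,\chi\Big(\frac{x+\ell\xi-cs}{ws}\Big)k(\xi)h(\tau)\,d\xi\,d\tau,\qquad \|f\|^2=\langle|f|^2\rangle .$$

We usually omit the subscript. The corresponding weight $K$ is supported in the channel.

Everything in Sections 5.1 and 5.2 remains valid if $K$ is multiplied by $1+g_1\xi+g_2\tau$, provided $|g_1|,|g_2|\le1$ and this factor lies in $[\frac12,2]$ on the support.

**Filters.** Let $\omega=-i\tilde\epsilon\partial_s$. By a *symbol* we mean a smooth bounded function $m(\omega)$ that coincides with a rational function for large $|\omega|$. It acts by convolution with a measure on the scale $\epsilon$, all of whose moments are finite.

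Fix $\omega_0=(1-\nu_*)/20$ and two even symbols with values in $[0,1]$:

- $\pi_A$ is supported in $|\omega|\le\omega_0$ and equals 1 near $0$.
- $\pi_B$ is supported in $\big||\omega|-2\big|\le\frac12$ and equals 1 near $\pm2$.

With $\pi_R=1-\pi_A-\pi_B$, write

$$U=A+B+R=\pi_AU+\pi_BU+\pi_RU,\qquad \eta_A=|A|^2-1.$$

The fields $B$ and $R$ are symbols applied to $\epsilon U_s$. By the energy bound they are $O(\delta)$ in $L^2_x$, and hence $O(\delta^{1/2})$ in $L^\infty$. We put

$$D=\|XU\|^2+\|\eta_A\|^2,\qquad Y=\langle|B|^4\rangle.$$

We shall use three rules. The bounds assumed on $f$ are uniform in $s$ and $\delta$.

- **(R1)** If $f$ is bounded in $L^1_x$ or $L^2_x$, then $f_x$, $\delta f_s$, $Xf$, $f_{xx}$ and $\epsilon f_{ss}$ have averages $O(\mathcal N)$. So does $f$ itself, if its $\omega$-spectrum lies in a fixed compact set avoiding $0$.
- **(R2)** If $f$ is bounded in $L^2_x$, then $\|mf\|\le\sup|m|\,\|f\|+C\mathcal N$.
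- **(R3)** If $F$ is a polynomial in $A$ and $\bar A$, then $\|m(Ff)-F\,mf\|\le C\|f\|_\infty(\|\epsilon A_s\|+\mathcal N)$.

Rule (R1) is integration by parts. Indeed, the first and second derivatives of $K$ with respect to $\partial_x$ and $\delta\partial_s$ are $O(s^{-2/3}\ell^{-1/2})=O(\mathcal N)$ in $L^1_s(L^2_x\cap L^\infty_x)$. In the last case of (R1), write $f=\tilde\epsilon\partial_s(mf)$.

For the other rules, note that a shift by $s'$ changes $\sqrt K$ by at most $C|s'|\mathcal N/\delta$ in $L^2_sL^\infty_x$. Rule (R2) then follows from Plancherel's theorem. Rule (R3) follows by writing the increment of $F$ as the integral of $F_s$.

### 5.2 A lower bound for the flux

**Lemma 7.** *For small $\delta$ and $\eta_1$,*

$$\langle\mathcal F\rangle\ge\frac{1-\nu_*}{4}D-C(Y+\mathcal N),\qquad |\langle\mathcal L\rangle|\le C(D+Y+\mathcal N). \tag{15}$$

*Proof.* Call $f$ *small* if $\|f\|^2\le o(1)D+C(Y+\mathcal N)$, where $o(1)\to0$ as $\delta,\eta_1\to0$. For example, $B^2$ and $\eta_A^2$ are small.

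We write $\approx$ for equality up to $\vartheta D+C_\vartheta(Y+\mathcal N)$, where $\vartheta>0$ is arbitrary once $\delta$ and $\eta_1$ are small enough. The product of a small function with $XU$, $\eta_A$ or another small function has average $\approx0$.

*Step 1: a basic estimate.* With $H=\omega(\omega/2-1)$, Eq. (3) reads

$$HU-\tilde\epsilon\eta U=-\tfrac{\tilde\epsilon}{2}X^2U+ib\,\omega XU.$$

Let $m$ and $\omega m$ be symbols, and put $Z=m(HU-\tilde\epsilon\eta U)$. Apply $m$ to the equation, multiply by $\bar Z$, and average. Integrate one $X$ by parts, using

$$XZ=mH\,XU-\tilde\epsilon\,mX(\eta U),\qquad |X(\eta U)|\le C|XU|.$$

In the term containing $mH$, write $mH=(1+\tilde\epsilon\partial_s)m_1$, with $m_1=mH/(1+i\omega)$, and integrate by parts again. Rules (R1) and (R2) give

$$\|Z\|^2\le\epsilon(C_m+C\epsilon)\|XU\|^2+C\epsilon\mathcal N,\qquad C_m=\sup|m_1|\,\sup|(1-i\omega)m|. \tag{16}$$

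With $\mathcal B=|A|^2B+A^2\bar B$, we also have the pointwise expansions

$$\begin{aligned}\eta&=\eta_A+2\operatorname{Re}(\bar AB)+O(|R|+|B|^2),\\ \eta U&=\eta_AA+\mathcal B+O(|R|+|B|^2+\delta^{1/2}|\eta_A|).\end{aligned} \tag{17}$$

*Step 2: the components $A$ and $R$.* Let $\Sigma^2=D+Y+\|R\|^2+\mathcal N$.

Take $m=\pi_A/(\omega/2-1)$. Then $mHU=\omega A$ and $C_m\le2\omega_0$. Also $m\mathcal B=0$, because the spectra are disjoint. Equations (16) and (17) yield

$$\epsilon\|A_s\|^2\le5\omega_0\|XU\|^2+C\epsilon\Sigma^2+C\mathcal N. \tag{18}$$

Next take $m=\pi_R/H$ or $m=\omega\pi_R/H$, so that $mHU=R$ or $\omega R$. Since $\pi_R$ vanishes near the zeros of $H$, there is a symbol $\tilde m$ with $mB=\tilde mR$ and $m\bar B=\tilde m\bar R$. Hence (R3) and (18) give $\|m\mathcal B\|\le C\Sigma$. By (16) and (17),

$$\|R\|^2+\|\epsilon R_s\|^2\le C\epsilon\Sigma^2.$$

It follows that $\Sigma^2\le C(D+Y+\mathcal N)$, and that $R$, $\epsilon R_s$ and $\epsilon A_s$ are small.

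*Step 3: the component $B$.* Take the odd symbol $m=\pi_B/\omega$, so that $m\bar f=-\overline{mf}$. Put

$$G=mB,\qquad W=B+\tfrac{i\tilde\epsilon}{2}B_s=-mHU.$$

Equations (16), (17) and rule (R3) give

$$W=-\tilde\epsilon(G-A^2\bar G)+\text{small}.$$

Here we replaced $|A|^2G$ by $G$, which is allowed because $\|G\|_\infty=O(\delta^{1/2})$. For the same reason, $W+A^2\bar W$ is small.

Apply $m$ to this last function, and use $mW=G-\frac12B+\frac12\pi_BR$. We obtain

$$G-A^2\bar G=\tfrac12(B-A^2\bar B)+\text{small}.$$

Since $\tilde\epsilon B_s=2i(B-W)$, this gives

$$\tilde\epsilon U_s=i(2+\tilde\epsilon)B-i\tilde\epsilon A^2\bar B+\text{small}. \tag{19}$$

*Step 4: the term containing $\mathcal W$.* By (17), in the channel,

$$\eta U/|U|^2=\eta_AA+B+A^2\bar B+\text{small}.$$

Insert this and (19) into (14). The terms in $B$ cancel exactly by (11), and

$$\mathcal W=-iv\eta_AA-iv\Big(1+\frac{\tilde\epsilon}{2+\tilde\epsilon}\Big)A^2\bar B+\text{small}.$$

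We claim that $\langle\bar A^2B\,XU\rangle\approx0$. Split $XU=XA+XB+XR$.

- The term with $XA$ has spectrum away from zero, so (R1) applies.
- The term with $XB$ equals $-\langle\bar A\,X\bar A\,B^2\rangle+O(\mathcal N)$, and $B^2$ is small.
- The term with $XR$ equals $-\langle X(\bar A^2B)\,R\rangle+O(\mathcal N)$, and $R$ is small.

This proves the claim. Therefore

$$\langle\operatorname{Re}(\overline{XU}\,\mathcal W)\rangle\approx-v\langle\eta_A\operatorname{Im}(\bar A\,XU)\rangle. \tag{20}$$

*Step 5: the term $\mathcal L$.* The real part of (3) multiplied by $\bar U$ gives

$$\mathcal L=\theta_s+\eta+\tfrac12\eta^2-\tfrac14(\eta_{xx}-\epsilon\eta_{ss}).$$

The function $\delta^{-1}\arg(U/A)$ is bounded in $L^2_x$ in the channel. By (R1), we may replace $\theta_s$ by $(\arg A)_s$ in the average. To evaluate the latter, apply $\pi_A$ to (3), divide by $A$, and take the real part. After an integration by parts,

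$$\langle\mathcal L\rangle\approx\Big\langle\eta+\tfrac12\eta^2-\operatorname{Re}\frac{\pi_A(\eta U)}{A}\Big\rangle+\tfrac12\operatorname{Re}\Big\langle\frac{A_x^2-\epsilon A_s^2}{A^2}\Big\rangle. \tag{21}$$

In the first average, use $1/A=\bar A-\eta_A\bar A/|A|^2$. By (17) and (R3), $\pi_A(\eta U)=\eta_AA+\text{small}$. Put $A'=\pi_AA=A-\pi_AR$. Transposing $\pi_A$, at the cost of an $O(\mathcal N)$ commutator with $K$, gives

$$\Big\langle\operatorname{Re}\frac{\pi_A(\eta U)}{A}\Big\rangle\approx\langle\eta\operatorname{Re}(U\bar A')\rangle-\|\eta_A\|^2.$$

With $\eta_{A'}=|A'|^2-1$, we have the identity

$$\eta+\tfrac12\eta^2-\eta\operatorname{Re}(U\bar A')=-\tfrac12\eta\,\eta_{A'}+\tfrac12\eta\,|U-A'|^2.$$

The spectra of $\bar AB\,\eta_{A'}$ and $\bar AB|B|^2$ avoid zero. Also $U-A'=B+R+\pi_AR$. Thus (17) and (R1) give

$$\langle\eta\,\eta_{A'}\rangle\approx\|\eta_A\|^2,\qquad \langle\eta|U-A'|^2\rangle\approx0.$$

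The first average in (21) is therefore $\approx\frac12\|\eta_A\|^2$.

For the second term in (21), use $A_x=XA-bA_s$, rule (R2) and (18). Its modulus is at most $(\frac12+3\omega_0)\|XU\|^2$, up to an error $\approx0$. This proves the bound on $\langle\mathcal L\rangle$.

Finally, (14) and (20) show that, up to such errors,

$$\langle\mathcal F\rangle\ge(\tfrac12-3\omega_0)\|XU\|^2+\tfrac12\|\eta_A\|^2-\nu_*\|XU\|\,\|\eta_A\|\ge\tfrac7{20}(1-\nu_*)D.\qquad∎$$

We record one consequence. Rule (R2) gives $\|U-A\|\le C\|\epsilon U_s\|+C\mathcal N$, and $|\epsilon U_s|^2\le4\rho$. Hence (13) and (15) imply

$$|\langle\mathcal P\rangle|\le C\big(D+Y+\sqrt{\langle\rho\rangle D}+\mathcal N\big). \tag{22}$$

### 5.3 Choice of the dividing point

*Proof of Proposition 6.* For a small constant $\Lambda\in(0,1)$, define

$$\Phi(\sigma,a,s)=\langle\Delta-aM\rangle_{\sigma s}-\Lambda(a-c)^2-\Lambda(\sigma-v(a))^2,$$

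$$\Psi(s)=\max_{|\sigma-c|\le w,\ |a-c|\le w}\Phi(\sigma,a,s).$$

We take $\eta_1,\epsilon\ll\Lambda w^2$. Since $|\Delta|\le\eta_1$ and $M=O(\epsilon)$, every maximizer satisfies $|\sigma-c|,|a-c|\le w/2$. Fix a maximizer and put $x=\sigma s$. When we differentiate averages of $\Delta$ or $M$, derivatives of $\chi$ contribute only $O(s^{-1}(\ell/s)^3)=O(s^{-7/4})$.

*Step 1: maximality bounds the nearby mass.* For $|d|\le ws/2$, put

$$\mathsf M_d=\Big|\int_x^{x+d}\langle\rho\rangle_{x'}\,dx'\Big|,\qquad \mathsf Y_d=\Big|\int_x^{x+d}(D+Y)_{x'}\,dx'\Big|.$$

Compare $\Phi$ at $(\sigma,a)$ and at $(\sigma+d/s,\,a+a_1)$. Using (12) and $\Phi_a=0$, we get

$$a_1\int_x^{x+d}\langle\rho\rangle\,dx'-C\Lambda a_1^2\le\Big|\int_x^{x+d}\langle\mathcal P\rangle\,dx'\Big|+\frac{C|d|}{s}.$$

The optimal $a_1$ is $O(\epsilon/\Lambda)$, so it is admissible. By (22),

$$\mathsf M_d^2\le C\Lambda\big(\mathsf Y_d+\sqrt{\mathsf M_d\mathsf Y_d}+|d|/s\big).$$

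Since $\mathsf M_d\le1$, it follows that

$$\mathsf M_d^3\le C\Lambda\mathsf Y_d+C(|d|/s)^{3/2}.$$

The kernel $k$ satisfies

$$\sum_{i\ge0}2^{-4i}\int_{-2^i}^{2^i}k(\xi-\xi')\,d\xi'\le Ck(\xi).$$

To see this, treat $2^{i+1}\le|\xi|$ and $2^{i+1}>|\xi|$ separately. Summing over $d=\pm2^i\ell$ with $|d|\le ws/2$, and using $\ell^{1/2}s^{-3/2}\le\mathcal N$, we obtain

$$\frac1\ell\sum_{i,\pm}2^{-4i}\,\mathsf M_{\pm2^i\ell}^3\le C\Lambda(D+Y)+C\mathcal N. \tag{23}$$

*Step 2: absorption of the quartic term.* Let $I_n=x+\ell[n,n+1]$, and let $I_n^*$ be the concentric interval of length $3\ell$. Consider the segments over $I_n$ with slope $ds/dx$ equal to $0$ or $b$ that meet the time strip $[s-\lambda,s]$. Let $\mathsf m_n$ be the supremum of $\int|B|^2dx$ over these segments.

On a segment of slope $b$,

$$\sup K|B|^2\le\int\big(|X(K|B|^2)|+K|B|^2/\ell\big)\,dx.$$

Multiply by $\int|B|^2dx\le\mathsf m_n$, integrate over the parallel segments, and sum over $n$. Young's inequality and (R2) give, for any $\vartheta>0$,

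$$Y\le\vartheta D+\frac{C_\vartheta}{\ell}\sum_n\frac{\mathsf m_n^3}{(1+n^2)^2}+C\mathcal N. \tag{24}$$

By (4), $M$ is nonincreasing in $x$ along every curve with $|ds/dx|\le\delta$. Along our segments its decrease is at least $\frac12\int\rho\,dx$. Hence $\int\rho\,dx\le C\epsilon$ on every translate of such a segment. If the ends of the translate are within time $\delta\ell$ of $s'$, then this integral is at most $2\int_{I_n^*}\rho(\cdot,s')\,dx$.

Now $B$ is a symbol applied to $\epsilon U_s$. Its kernel has mass $O(1/\ell)$ at time shifts exceeding $\delta\ell/2$. Minkowski's inequality therefore gives $\mathsf m_n\le C$ for all $n$, and

$$\mathsf m_n\le C\int_{I_n^*}\langle\rho\rangle_{x'}\,dx'+C\ell^{-2}\qquad\text{for }|n|\ell\le ws/8.$$

The other values of $n$ contribute $O(\ell^{-1}(\ell/s)^3)=O(\mathcal N)$ to (24). Grouping the remaining terms dyadically and using (23), we find

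$$Y\le\vartheta D+C_\vartheta\Lambda(D+Y)+C_\vartheta\mathcal N.$$

Choose $\vartheta\le\frac12$ small, and then $\Lambda$ with $C_\vartheta\Lambda\le\vartheta$. Then

$$Y\le4\vartheta D+C\mathcal N. \tag{25}$$

*Step 3: almost monotonicity.* Put $g=v\dot\lambda\tau+\dot\ell\xi$, where a dot denotes $d/ds$. On the support of $K$ we have $|g|\le\frac12$. By (12),

$$\Phi_s=\langle(1-\dot\lambda\tau)\mathcal F\rangle+(v-\sigma)\langle\mathcal P\rangle-\langle g\mathcal P\rangle+O(s^{-7/4}).$$

We estimate the three terms in turn.

- Lemma 7 bounds the first below by $\frac18(1-\nu_*)D-C(Y+\mathcal N)$.
- The condition $\Phi_\sigma=0$ gives $\langle\mathcal P\rangle=2\Lambda(v-\sigma)/s+O(s^{-7/4})$. So the second term is at least $-C\mathcal N$.
- For the third, use (13). We have $|\mathcal P_0|\le C|XU|\sqrt e$ and $\langle g^2e\rangle\le Cs^{-5/4}$, so $|\langle g\mathcal P_0\rangle|\le\vartheta D+C_\vartheta\mathcal N$. Applying (15) with the weights $K$ and $(1+g)K$ gives $|b\langle g\mathcal L\rangle|\le C\epsilon(D+Y+\mathcal N)$.

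With (25) and $\vartheta$ small, we conclude that $\Phi_s\ge-C\mathcal N$ at every maximizer. The function $\Psi$ is locally Lipschitz, and wherever it is differentiable its derivative equals $\Phi_s$ at a maximizer. Since $\mathcal N=s^{-25/24}$ is integrable,

$$\Psi(S)\ge\Psi(L)-CL^{-1/24}\ge-\Delta_*-C(\epsilon+L^{-1/24}).$$

At $s=S$ we have $\langle\Delta\rangle\ge\Psi(S)-C\epsilon$. Because $|\Delta_s|=|T|\le Ce/\delta$, replacing the time average by the value at time $S$ costs $O(\lambda/(\delta\ell))=O(S^{-1/12})$. The spatial average of $S^{3/8}\eta^2$ is $O(S^{-3/8})$, and the total weight is $1-O(S^{-3/4})$. Some point in the support of this average therefore satisfies (10). ∎

## 6. Persistence of the arms over their whole length

*Proof of Theorem 1.* Part (i) follows from Lemma 3. Since $\overline{U(x,-s)}$ also solves (3), it is enough to prove (ii) for $s\ge L$.

Fix $\eta_1$ as in Proposition 6, small enough also for the absorption in (27) below. By Lemma 5, choose $\mu_1$ so small that, when $\delta\le\mu_1$ and $\mathcal E\le\mathcal E_0+\mu_1$, every $\mu_1$-chain has these properties:

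- It satisfies (7) with $\mu/2$ in place of $\mu$.
- In its $j$th gap, $|\eta|,|\Delta_j|\le\eta_1$.
- Its centres are determined to within $\min\{w,\mu/(4N)\}$.

By Lemma 3 and compactness, there is $\mu_2\le\mu_1$ with the following property for small $\delta$. A $\mu_2$-chain at time $s$, with centres $x_j$, evolves into a $\mu_1$-chain at time $s+\tau$, with centres $x_j+\nu_j\tau$, for $0\le\tau\le1$.

**Claim.** *Let $L$ be large and $\delta_0$ small, depending on $L$. Suppose that $S\ge L$ and that, for every $s\in[L/2,S]$, the field $U(\cdot,s)$ is a $\mu_1$-chain with*

$$|x_j-\nu_js|\le2ws. \tag{26}$$

*Then $U(\cdot,S)$ is a $\mu_2$-chain.*

Otherwise there is a sequence of counterexamples with $L\to\infty$ and with $\delta_0\to0$ as fast as we please. Along it $\mathcal E\to\mathcal E_0$. By Lemma 3 and the asymptotics of $U^0$, we may arrange that $U$ is an $o(1)$-chain with centres $\nu_js+q_j^+$ on $[L/2,L]$. Lemma 5 then gives $\Delta_*\to0$ in each channel. It also shows that the conserved value of $\Delta_0$ at $x=-\infty$ tends to zero.

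By (26), the channels lie in the gaps. Proposition 6 thus provides points $y_1<\dots<y_{N-1}$ at time $S$ with

$$\eta(y_j)\to0,\qquad \Delta_j(y_j)\ge-o(1).$$

Take $y_0$ and $y_N$ in the outer regions where $U$ is constant. Along a subsequence, $\Delta_j(y_j)\to d_j\in[0,\eta_1]$, with $d_0=d_N=0$.

Since $\int|J|\,dx=O(\delta)$, the momentum of Lemma 4 on $[y_{j-1},y_j]$ tends to $P(\nu_j)+d_{j-1}-d_j$. Sum the lower bounds of that lemma, and use $dE/dP=\nu$. This gives

$$\mathcal E_0\ge\mathcal E_0+\sum_{j=1}^{N-1}(\nu_{j+1}-\nu_j)\,d_j-C\sum_{j=1}^{N-1}d_j^2. \tag{27}$$

As $0\le d_j\le\eta_1$ and $\eta_1$ is small, all the $d_j$ vanish. Each interval then has limiting energy exactly $E(\nu_j)$. By the second part of Lemma 4, $U(\cdot,S)$ is an $o(1)$-chain along a subsequence. This contradiction proves the claim.

We finish by induction. For large $L$ and small $\delta_0$, the field is a $\mu_2$-chain with centres $\nu_js+q_j^+$ on $[L/2,L]$, and $|q_j^+|\le wL/2$. It remains a $\mu_1$-chain for one more unit of $s$. The claim then makes it a $\mu_2$-chain again at $L+1$.

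The new centres differ from the predicted ones by at most $\min\{w,\mu/(4N)\}$. Hence (26) is preserved, and the step can be repeated indefinitely. Interpolating the centres linearly between the times $L+n$ gives $|x_j'-\nu_j|\le\mu$. The interpolation changes the sum in (7) by at most $\mu/2$. This proves (ii). ∎

## 7. Instabilities and Experimental Feasibility

Theorem 1 is an existence result. Its robustness under the perturbations (6) concerns the variable $s$, and it produces an infinite-dimensional family of invariant waves. It does not assert stability under arbitrary changes of the input at $z=0$. The conical modulation instability of the CW, discussed in [1,2], is still present and will amplify input noise.

Three further limits should be noted. The threshold $\delta_0$ comes from a compactness argument and is not explicit. The arms are not claimed to be exactly straight or free of radiation, although their slopes and profiles stay within the prescribed tolerance. Finally, the $\nu_j$ must be distinct. The X wave (8) has equal depths and opposite temporal velocities, so it is not a continuation of the O-type wave of [1], whose lines move in the same direction.

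The planar Kerr waveguide suggested in [1] is a natural setting for these waves. By (2), the $j$th arm has temporal width $\kappa_j^{-1}\sqrt{|\alpha|/(\gamma\rho_0)}$ and slope $dt/dy$ close to $-\delta\nu_j\sqrt{|\alpha|/\beta}$. The pattern moves along $y$ with velocity $V=\sqrt{\beta\gamma\rho_0}/\delta$. The Galilean transform $u(t,y+Vz,z)\,e^{-i(Vy+V^2z/2)/\beta}$ is another exact solution, with a tilted CW and an intensity independent of $z$.

## 8. Conclusions

We have shown that dark X waves of the hyperbolic Kerr NLSE exist as exact solutions far outside the shallow KP regime. Every dark $N$-soliton of the 1D defocusing NLSE generates, at small crossing angles, invariant spatiotemporal webs whose arms keep their depths over infinite length. Symmetric X waves exist at every relative depth between 0 and 1, and above $3/4$ they can carry a vortex pair. Finite-depth crossings at large angles remain to be understood.

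## References

1. S. Wabnitz, Y. Kodama and F. Baronio, "Optical Kerr spatiotemporal dark extreme waves," arXiv:1802.09929 (2018).
2. F. Baronio, S. Wabnitz, S. Chen, M. Onorato, S. Trillo and Y. Kodama, "Optical nonlinear dark X-waves," arXiv:1608.08771 (2016).
3. C. Conti et al., Phys. Rev. Lett. 90, 170406 (2003).
4. D. Chiron and F. Rousset, SIAM J. Math. Anal. 42, 64 (2010).
5. C. Gui, S. Lai, G. Qin and J. Wei, "Planar Gross–Pitaevskii traveling waves at every subsonic speed," arXiv:2609.08906 (2026).
6. J.-M. Ghidaglia and J.-C. Saut, J. Nonlinear Sci. 6, 139 (1996).
7. P. G. Kevrekidis, A. R. Nahmod and C. Zeng, Nonlinearity 24, 1523 (2011).
8. S. Correia and M. Figueira, Adv. Differential Equations 24, 1 (2019).
9. J.-C. Saut and Y. Wang, Adv. Contin. Discrete Models 2024, 15 (2024).
10. G. A. El and A. M. Kamchatnov, Phys. Lett. A 350, 192 (2006).
11. "Interaction of oblique dark solitons in two-dimensional supersonic nonlinear Schrödinger flow," arXiv:1103.0474 (2011); see also arXiv:1202.0697 (2012).
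12. Y. Martel, F. Merle and T.-P. Tsai, Commun. Math. Phys. 231, 347 (2002).
13. F. Béthuel, P. Gravejat and D. Smets, Ann. Inst. Fourier 64, 19 (2014).
14. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP 37, 823 (1973).
15. S. Machihara, K. Nakanishi and T. Ozawa, Math. Ann. 322, 603 (2002).
16. F. Béthuel, P. Gravejat and J.-C. Saut, Contemp. Math. 473, 55 (2008).
17. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, Indiana Univ. Math. J. 57, 2611 (2008).
18. G. M. Graf, Commun. Math. Phys. 132, 73 (1990).
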